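\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem{claim}[thm]{Claim}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Bor}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\us}{u^{\pm}}
\newcommand{\ip}[1]{\langle #1\rangle}
\renewcommand{\Pr}{\mathbb{P}}
\DeclareMathOperator{\Ex}{\mathbb{E}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\tr}{Tr}

\begin{document}

\title{Small uniform subsets of transitive permutation groups}
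\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A subset of a transitive permutation group is uniform if a random element of it sends each point to a uniformly distributed point. Kuperberg, Lovett and Peled conjectured that every transitive group of degree $n$ has a uniform subset of size $n^{O(1)}$. We disprove the conjecture and show that the true worst-case size is $\exp((\log n)^{2+o(1)})$. We also prove that the conjecture holds for all primitive groups, and for all actions of finite simple groups of Lie type. The upper bounds rest on a general existence theorem: in the framework of Kuperberg, Lovett and Peled, a design of polynomial size exists if and only if a signed design of polynomial length exists. Their low density parity check hypothesis is not needed for this.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $G$ be a finite group acting transitively on a set $X$. A non-empty subset $T\subset G$ is \emph{uniform} if
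\begin{equation}\label{eq:uniform}
|\{g\in T: gx=y\}|=\frac{|T|}{|X|}\quad\text{for all $x,y\in X$.}
\end{equation}
We study the least size $u(G,X)$ of a uniform subset. It lies between $|X|$ and $|G|$, and equals $|X|$ exactly when $G$ contains a sharply transitive set.

Kuperberg, Lovett and Peled \cite{KLP} proved that $u(G,X)\le |X|^{O(1)}$ when a symmetric group acts on tuples of distinct points. This is their theorem on the existence of small $t$-wise permutations. They conjectured \cite[Conjecture 5.1]{KLP} that the same bound holds, with a universal exponent, for every transitive action. The conjecture was put forward as a test case for their general existence theorem, two of whose hypotheses could not be checked for an arbitrary group. One is a divisibility condition, and the other is a low density parity check (LDPC) condition.

We settle the conjecture, and we replace these two hypotheses by a single one which is necessary as well as sufficient. Throughout, $c$ and $C$ denote positive universal constants, whose values may change between statements. The constants in $O(\cdot)$ are also universal.

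\subsection{Transitive groups}

Let $u(n)$ be the maximum of $u(G,X)$ over all transitive actions with $|X|\le n$.

\begin{thm}[Transitive groups]\label{thm:transitive}
For all sufficiently large $n$,
\[
\exp\left(\frac{c(\log n)^2}{(\log\log n)^2\log\log\log n}\right)\le u(n)\le \exp\left(C(\log n)^2\right).
\]
\end{thm}

Thus the conjecture is false, while its quasipolynomial version is true, with optimal exponent $2$. The lower bound comes from divisibility, and it also holds for multisets.

\subsection{Primitive groups and groups of Lie type}

Our counterexamples preserve a non-trivial partition of $X$. This is unavoidable.

\begin{thm}[Primitive groups]\label{thm:primitive}
If $G$ acts primitively on $X$ then $u(G,X)\le |X|^C$.
\end{thm}

Theorem~\ref{thm:primitive} and the upper bound in Theorem~\ref{thm:transitive} use the classification of finite simple groups. The main case is that of groups of Lie type, for which we can treat every rational representation.

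\begin{thm}[Groups of Lie type]\label{thm:lie}
Let $G$ be a finite simple group of Lie type and let $\rho:G\to\GL_D(\Q)$ be a representation. There is a non-empty subset $T\subset G$ with $|T|\le D^C$ and
\[
\frac1{|T|}\sum_{g\in T}\rho(g)=\frac1{|G|}\sum_{g\in G}\rho(g).
\]
\end{thm}

The exponent depends on neither the rank nor the field.

\subsection{Signed designs}\label{sec:signed}

We now describe the general setting of \cite{KLP}. Let $B$ be a finite set and let $V\subset\Q^B$ be a subspace. For $\gamma\in\Z^B$ write $\ip{\gamma,f}=\sum_b\gamma_bf(b)$. The \emph{weight} of $\gamma$ is $w(\gamma)=\sum_b\gamma_b$ and its \emph{length} is $\|\gamma\|_1$. We call $\gamma$ a \emph{signed design} for $V$ if $w(\gamma)>0$ and
\[
\ip{\gamma,f}=w(\gamma)\Ex_{b\in B}[f(b)]\quad\text{for all $f\in V$.}
\]
A \emph{design} is a subset of $B$ whose indicator vector is a signed design. Let $u(V)$ be the least size of a design and let $\us(V)$ be the least length of a signed design. We say that $V$ is \emph{symmetric} if it contains the constant functions and is invariant under a transitive group of permutations of $B$.

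\begin{thm}[From signed designs to designs]\label{thm:signed}
Let $V$ be a symmetric space of dimension $d$, spanned by integer-valued functions of absolute value at most $c_2$. Then
\[
\us(V)\le u(V)\le C\left(\us(V)^3+(d\log(2c_2d))^{13}\right).
\]
\end{thm}

The existence theorem of \cite{KLP} asks for a signed design of small weight, together with the LDPC condition that $V^\perp$ be spanned by short integer vectors. An example in Section~\ref{sec:reps} shows that small weight alone does not suffice.

\subsection{Proof overview}

For the lower bound we construct one action, of degree exponential in $k$, which forces the size of a uniform set to be divisible by $p^k$ for many primes $p$ at once. The group consists of monomial affine maps of $(\Z/Q\Z)^k$. If all non-zero scalars are allowed, the monomial group has only $k$ orbits on the non-zero vectors of $\F_p^k$, and a subspace of dimension about $\log_2k$ meets them all. So each prime $p\mid Q$ contributes $p^k$ to the divisibility constraint but only $p^{O(\log k)}$ to the degree. The cost of the scalars is shared by using primes for which all the numbers $p-1$ divide one small integer.

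For Theorem~\ref{thm:signed} we follow \cite{KLP} in applying Fourier inversion to a random subset of $B$. The change is that we keep only the short linear relations, and work in the quotient of $\Z^B$ by the subgroup they generate. In that group the LDPC condition holds by construction. We never need to determine the structure of the group, since a pigeonhole estimate replaces the computation of the Gaussian integral. The price is that $V$ is enlarged, but its dimension grows by only a logarithmic factor.

Once signs are allowed we may compute in the group ring $\Z G$. There signed designs can be multiplied along normal series, built from polynomials in Hecke operators, and assembled one prime at a time. This yields the remaining upper bounds.

\subsection{Related work}

The method of \cite{KLP} has been applied to several other structures, including subspace designs \cite{FLV} and designs in polar spaces \cite{Weiss}. These applications verify the LDPC condition by computations specific to each problem. Signed designs go back to Graver and Jurkat \cite{GJ} and Wilson \cite{Wilson}. Turning signed solutions into true ones is also a central step in the work of Keevash \cite{Keevash}, which reaches the optimal size for designs of fixed block size.

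If arbitrary probability weights are allowed in \eqref{eq:uniform}, Carath\'eodory's theorem gives a solution supported on at most $|X|^2$ elements. Alon and Lovett \cite{AL} study weighted and approximate solutions for general actions. Uniform subsets of symmetric groups acting on ordered partitions were studied by Martin and Sagan \cite{MS}. Ernst and Schmidt \cite{ES} developed the analogous theory for general linear groups and proved that non-trivial uniform subsets exist for the action on independent $t$-tuples. M\"uller and Nagy \cite{MN} used divisibility to rule out sharply transitive sets in certain groups. Our lower bound is an obstruction of the same kind. We are not aware of an earlier superpolynomial lower bound or quasipolynomial upper bound for $u(n)$.

Besides the Fourier approach, we borrow from \cite{KLP} the idea that symmetry and the pigeonhole principle give local correction (Lemma~\ref{lem:spread}), and the use of column antisymmetrizers (Lemma~\ref{lem:colorings}). We also apply their theorem on orthogonal arrays.

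\subsection{Paper organization}

Section~\ref{sec:framework} states the main existence theorem and deduces Theorem~\ref{thm:signed}. Section~\ref{sec:lower}, which can be read on its own, contains the counterexamples. The upper bounds for groups are derived in Section~\ref{sec:applications}, and the main theorem is proved in Section~\ref{sec:proof}. Section~\ref{sec:summary} lists some open problems.

\section{General framework}\label{sec:framework}

\subsection{Short relations}

Fix a symmetric space $V\subset\Q^B$. A \emph{relation} is a vector $\beta\in\Z^B$ with $\ip{\beta,f}=0$ for all $f\in V$. Relations have weight zero, and the symmetries of $V$ permute the relations of any given length.

\paragraph{Dissociated sets.} A set $S\subset B$ is \emph{dissociated} if it supports no non-zero relation with entries in $\{-1,0,1\}$. Put
\[
s=s(V):=1+\max\{|S|: S\text{ is dissociated}\}.
\]
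If $S$ is a maximal dissociated set then
\begin{equation}\label{eq:span}
\begin{gathered}
\text{every $b\notin S$ has coefficient $1$ in some relation}\\
\text{of length at most $s$ supported on $S\cup\{b\}$.}
\end{gathered}
\end{equation}

\paragraph{Closure.} For $\ell\ge s$ define
\[
V_\ell:=\{f\in\Q^B:\ip{\beta,f}=0\text{ for every relation $\beta$ with }\|\beta\|_1\le\ell\}.
\]
Then $V\subset V_\ell$. By \eqref{eq:span}, a function in $V_\ell$ is determined by its values on $S$, so
\begin{equation}\label{eq:dim}
\dim V_\ell<s.
\end{equation}

\begin{thm}[Main Theorem]\label{thm:main}
Let $V$ be symmetric, let $\ell\ge s=s(V)$ and let $\gamma$ be a signed design for $V_\ell$. If $N$ is a multiple of $w(\gamma)$ and
\[
\max(\ell^3,Cs^{13})\le N\le |B|/2,
\]
then $V$ has a design of size $N$.
\end{thm}

Consider the least multiple $N$ of $w(\gamma)$ satisfying the lower bound. Either the theorem applies to it, or $B$ itself is a design of size less than $2N$. In both cases
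\begin{equation}\label{eq:ubound}
u(V)=O\left(w(\gamma)+\ell^3+s^{13}\right).
\end{equation}
The LDPC condition of \cite{KLP} is the special case in which $V_\ell=V$ for a small $\ell$.

\begin{proof}[Proof of Theorem~\ref{thm:signed}]
The first inequality is trivial. Let $\gamma$ be a shortest signed design for $V$ and put $\ell=\max(s,2\|\gamma\|_1)$. Let $\Gamma$ be a transitive group of symmetries of $V$. For $g\in\Gamma$, the vector $\gamma-g\gamma$ is a relation of length at most $\ell$. Hence $\ip{\gamma,f}=\ip{g\gamma,f}$ for $f\in V_\ell$. Averaging over $g$ shows that $\gamma$ is a signed design for $V_\ell$. By \eqref{eq:ubound},
\begin{equation}\label{eq:signedbound}
u(V)=O\left(\us(V)^3+s^{13}\right).
\end{equation}
It remains to bound $s$. Choose a basis $f_1,\dots,f_d$ of $V$ among the given functions. If $S$ is dissociated then the integer vectors $(\sum_{b\in S'}f_i(b))_{i\le d}$, $S'\subset S$, are distinct. So $2^{|S|}\le(2c_2|S|+1)^d$, which gives $s=O(d\log(2c_2d))$.
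\end{proof}

\subsection{Representations}\label{sec:reps}

Let $\rho$ be a representation of a finite group $G$ on a rational vector space $E$. From now on $D\ge2$ denotes an upper bound for $\dim E$. Take $B=G$ and let $V$ be spanned by the constants and the matrix entries of $\rho$. This space is invariant under left and right translations, so it is symmetric. We write $u(G,E)$ and $\us(G,E)$ for $u(V)$ and $\us(V)$. For a transitive action, $u(G,X)=u(G,\Q^X)$.

Identify $\Z^B$ with $\Z G$, and let $e_H=|H|^{-1}\sum_{h\in H}h$ for a subgroup $H$. The relations are the elements $\beta$ with $w(\beta)=0$ and $\rho(\beta)=0$. An element $\gamma$ of positive weight is a signed design if and only if $\rho(\gamma)=w(\gamma)\rho(e_G)$. Since $e_G\gamma=w(\gamma)e_G$, this holds if and only if $\rho(\gamma)$ maps $E$ into the fixed space $E^G$.

For $\ell\ge s$, let $\Irr_\ell$ be the set of irreducible complex representations of $G$ which vanish on all relations of length at most $\ell$. It contains every irreducible constituent of $\rho$.

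\begin{cor}\label{cor:groups}
In this setting $s\le D^{O(1)}$, and the following hold for $\ell\ge s$.
\begin{enumerate}[(i)]
\item $u(G,E)\le (D\cdot\us(G,E))^{O(1)}$.
\item Every $\pi\in\Irr_\ell$ has dimension less than $s$.
\item If $\gamma\in\Z G$ has positive weight and $\pi(\gamma)=0$ for all non-trivial $\pi\in\Irr_\ell$, then $u(G,E)\le (D\,\ell\,w(\gamma))^{O(1)}$.
\end{enumerate}
\end{cor}

\begin{proof}
Fix an invariant inner product on $E\otimes\R$. For $\beta\in\Z G$, the squared Hilbert--Schmidt norm of $\rho(\beta)$ is $\sum_{g,h}\beta_g\beta_h\tr\rho(g^{-1}h)$, which is an integer. So distinct elements of $\rho(\Z G)$ are at distance at least $1$. If $S$ is dissociated then the pairs $(|S'|,\sum_{g\in S'}\rho(g))$, $S'\subset S$, are distinct, and their second entries have norm at most $|S|\sqrt D$. Comparing volumes gives
\[
2^{|S|}\le(|S|+1)(2|S|\sqrt D+1)^{D^2}.
\]
Thus $s=O(D^2\log D)$, and (i) follows from \eqref{eq:signedbound}.

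The relations of length at most $\ell$ span a two-sided ideal $I$ of $\C G$. By semisimplicity, $I$ is the common kernel of the members of $\Irr_\ell$. Its codimension is $\sum_{\pi\in\Irr_\ell}(\dim\pi)^2=\dim V_\ell$, so \eqref{eq:dim} gives (ii). In (iii) we have $\gamma-w(\gamma)e_G\in I$. This says that $\gamma$ is a signed design for $V_\ell$, and \eqref{eq:ubound} applies.
\end{proof}

{\bf Remark.} One cannot replace $V_\ell$ by $V$ in Theorem~\ref{thm:main}. Let $Q$ and $Q'$ be the products of the primes in $[1,x]$ and in $(x,2x]$, and let $G=\ip{z}$ be cyclic of order $QQ'$. Write $\zeta_m=e^{2\pi i/m}$. Let $E$ be the sum of the fields $\Q(\zeta_{pp'})$ over the primes $p\mid Q$ and $p'\mid Q'$, with $z$ acting by $\zeta_{pp'}$. Then $V$ has dimension $O(x^4)$ and is spanned by the constants and by translates of integer-valued characters of degree $O(x^2)$. The product of cyclotomic polynomials $\prod\Phi_{pp'}(z)$ is a signed design of weight $1$.

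Now let $T$ be a design with $|T|<Q'$, viewed as a polynomial $T(z)$ with coefficients $0$ and $1$. It is divisible by each $\Phi_{pp'}$, and $\Phi_{pp'}\equiv\Phi_p^{p'-1}\pmod{p'}$. So for each $p\mid Q$ the number $T(\zeta_p)/Q'$ is an algebraic integer. All its conjugates have modulus less than $1$. Hence it vanishes, and $p$ divides $|T|$. Every design therefore has size at least $\min(Q,Q')\ge e^{cx}$.

\section{Counterexamples}\label{sec:lower}

We prove the lower bound in Theorem~\ref{thm:transitive} in this section.

\begin{lemma}\label{lem:construction}
Let $L,r\ge1$ be integers and put $k=2^r-1$. Let $Q$ be a product of distinct primes $p$, each satisfying $p-1\mid L$. There is a transitive action of degree at most $(4L)^kQ^r$ in which the size of every uniform subset is divisible by $Q^k$.
\end{lemma}

\begin{proof}
Write $\Z_Q=\Z/Q\Z$. Let $\Omega\subset\Z_Q^\times$ be generated by an element which is a primitive root modulo every prime $p\mid Q$. Then $|\Omega|$ divides $L$, and $\Omega$ maps onto each $\F_p^\times$. Let $G$ be the group of maps $x\mapsto Ax+v$ of $\Z_Q^k$, where $v\in\Z_Q^k$ and $A$ is a monomial matrix with non-zero entries in $\Omega$.

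Let $\mathcal M$ be the set of $r\times k$ matrices with entries in $\Omega\cup\{0\}$ which have exactly one non-zero entry in each column and exactly $2^{i-1}$ non-zero entries in row $i$. Let $X$ be the set of affine maps
\[
\xi:\Z_Q^k\to\Z_Q^r,\qquad \xi(x)=Mx+a\qquad(M\in\mathcal M,\ a\in\Z_Q^r).
\]
The group $G$ acts on $X$ by $g\xi=\xi\circ g^{-1}$. The monomial matrices act transitively on $\mathcal M$. Each $M\in\mathcal M$ is surjective, so the translations change $a$ arbitrarily. Hence the action is transitive. Its degree is
\[
|X|=|\Omega|^kQ^r\prod_{i=1}^r\binom{2^i-1}{2^{i-1}}\le(4L)^kQ^r.
\]

Let $T$ be uniform, choose $g\in T$ at random, and put $v_g=g^{-1}(0)$. For each $M\in\mathcal M$ the map $M\circ g^{-1}$ is uniformly distributed in $X$. So its constant term $Mv_g$ is uniformly distributed in $\Z_Q^r$.

Fix a prime $p\mid Q$ and a non-zero $y\in\F_p^k$. Write the size of the support of $y$ in binary as $\sum_{i\in I}2^{i-1}$, where $\emptyset\ne I\subset\{1,\dots,r\}$. Split the $k$ coordinates into blocks of sizes $1,2,\dots,2^{r-1}$ so that the blocks indexed by $I$ make up this support. Since $\Omega$ maps onto $\F_p^\times$, some $M\in\mathcal M$ has the property that its rows indexed by $I$ sum to $y$ modulo $p$. Therefore $y\cdot v_g$ is uniformly distributed in $\F_p$, and
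\begin{equation}\label{eq:charsum}
\sum_{g\in T}\zeta^{y\cdot v_g}=0,\qquad\text{where }\zeta=e^{2\pi i/p}.
\end{equation}
As this holds for all $y\ne0$, the vector $v_g\bmod p$ is uniformly distributed in $\F_p^k$. Hence $p^k$ divides $|T|$ for every $p\mid Q$.
\end{proof}

Blocks of sizes $1,2,4,\dots$ are the standard way to build a linear code containing words of every weight; see \cite{Alderson}. To choose $L$ and $Q$ we use a result from the analysis of primality tests.

\begin{fact}[Adleman, Pomerance and Rumely {\cite[Theorem 3]{APR}}]\label{fact:APR}
For every sufficiently large $y$ there is a positive integer $L\le y^{C\log\log y}$ such that the product of the primes $p$ with $p-1\mid L$ is at least $e^y$.
\end{fact}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:transitive}]
Put $z=\log n$ and $y=z/(8\log z)$, and take $L$ from Fact~\ref{fact:APR}. The primes in question are at most $L+1\le e^y$, so some of them have a product $Q$ with $y\le\log Q\le2y$. Let $r$ be the largest integer such that $k=2^r-1\le z/(2\log(4L))$. Then $r\le2\log z$ and $k\ge cz/(\log z\log\log z)$. The action in Lemma~\ref{lem:construction} satisfies
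\[
\log|X|\le \frac z2+4y\log z=z,\qquad \log u(G,X)\ge ky\ge\frac{cz^2}{(\log z)^2\log\log z}.\qedhere
\]
\end{proof}

{\bf Remark.} Fact~\ref{fact:APR} is not needed merely to disprove the conjecture. Run the construction with $\Omega=\{1\}$ and with $Q$ the product of the primes up to $\sqrt k$, so that $|X|=e^{O(k)}$. Now \eqref{eq:charsum} holds for all non-zero $y\in\{0,1\}^k$. Therefore $|T|=\sum_{g\in T}\prod_{j=1}^k(1-\zeta^{(v_g)_j})$, which is divisible by $(1-\zeta)^k$ in $\Z[\zeta]$. So $p^{\lceil k/(p-1)\rceil}$ divides $|T|$ for each $p\le\sqrt k$, and $|T|\ge e^{ck\log k}$.

\section{Applications}\label{sec:applications}

Here we prove Theorems~\ref{thm:lie} and \ref{thm:primitive} and the upper bound in Theorem~\ref{thm:transitive}, in this order. We keep the notation of Section~\ref{sec:reps}. In particular, $E$ is a rational representation of dimension at most $D$.

\subsection{Combining signed designs}

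\begin{lemma}\label{lem:reduce}
Let $H$ be a subgroup and $K$ a normal subgroup of $G$.
\begin{enumerate}[(i)]
\item If $K$ acts trivially on $E$ then $\us(G,E)=\us(G/K,E)$.
\item $\us(G,E)\le|G:H|\,\us(H,E)$.
\item $\us(G,E)\le\us(K,E)\,\us(G/K,E^K)$.
\item If $G$ is an elementary abelian $p$-group then $\us(G,E)\le D^3$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), project or lift a signed design. For (ii) and (iii), note that on $\Z G$ weight is multiplicative and length is submultiplicative. A signed design for $H$ maps $E$ into $E^H$, and a sum of left coset representatives maps $E^H$ into $E^G$. Likewise, a signed design for $K$ maps $E$ into $E^K$, and a lift of a signed design for $(G/K,E^K)$ maps $E^K$ into $E^G$.

In (iv) we may assume that $E$ contains a non-trivial character of $G$. It then contains all $p-1$ Galois conjugates of that character, so $p\le D+1$. Choose $j$ with $D<p^j\le pD$ and let $H$ be generated by $j$ independent uniform elements of $G$. A given non-trivial character is trivial on $H$ with probability $p^{-j}<1/D$. So $E^H=E^G$ for some choice of $H$. This $H$ is a design of size at most $D(D+1)$.
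\end{proof}

\subsection{Special linear groups}

Let $G=\SL_k(q)$, where $k\ge8$ and $q$ is a power of a prime $p$. The \emph{level} of an irreducible complex representation $\pi$ is the least $j$ such that $\pi$ occurs in the permutation representation on $k\times j$ matrices over $\F_q$. Since $G$ fixes the zero vector, $\pi$ then occurs for every larger $j$ as well. Guralnick, Larsen and Tiep \cite{GLT} proved that the level $j$ is at most $k$, that $\dim\pi\ge q^{j(k-j)}/(q-1)$, and that $\dim\pi>q^{k^2/4-2}/(q-1)$ if $j\ge k/2$. For $k\ge8$ these bounds imply
\begin{equation}\label{eq:level}
\dim\pi\ge q^{jk/5}.
\end{equation}

Let $\Bor$ be the upper triangular subgroup of $G$. For $\sigma\in S_k$ let $T_\sigma\in\Q G$ be the sum of the elements of the corresponding double coset of $\Bor$, divided by $|\Bor|$. The $\Z[1/q]$-span $\mathcal H$ of the $T_\sigma$ is the Iwahori--Hecke algebra, a ring with identity $e_\Bor$. We need the following standard results; see \cite[Sections 8.4 and 10.5]{GP} and \cite[Chapter 3]{Mathas}.

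\begin{fact}\label{fact:hecke}
The irreducible representations of $G$ with a non-zero $\Bor$-fixed vector are indexed by the partitions $\lambda$ of $k$. Denote them by $\pi_\lambda$, with $\pi_{(k)}$ trivial.
\begin{enumerate}[(i)]
\item $\dim\pi_\lambda$ is a polynomial in $q$ with non-negative integer coefficients and degree $(k^2-\sum\lambda_i^2)/2$. In particular, $\dim\pi_\lambda\ge q^{k(k-\lambda_1)/2}$.
\item The Jucys--Murphy elements $L_1=e_\Bor$ and $L_{i+1}=q^{-1}T_{(i,i+1)}L_iT_{(i,i+1)}$ commute. The polynomial $F(x)=\prod_{i=1}^k(x-L_i)\in\mathcal H[x]$ acts on the $\Bor$-fixed vectors of $\pi_\lambda$ as the scalar $\prod_{(i,j)\in\lambda}(x-q^{j-i})$, where $(i,j)$ is the box in row $i$ and column $j$.
\end{enumerate}
\end{fact}

\begin{lemma}\label{lem:SL}
If $G=\SL_k(q)$ with $k\ge8$ then $u(G,E)\le D^{O(1)}$.
\end{lemma}

\begin{proof}
We may assume that $G$ acts non-trivially. Put $t=\lfloor5\log s/(k\log q)\rfloor$, so that $q^{kt}\le s^5$. By Corollary~\ref{cor:groups}(ii) and \eqref{eq:level}, every member of $\Irr_s$ has level at most $t$. In particular $t\ge1$. By Fact~\ref{fact:hecke}(i), $\pi_\lambda\in\Irr_s$ implies $\lambda_1\ge k-t$. If $t\ge k$ then $|G|\le s^5$ and we are done, so assume $t<k$.

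Let $J$ be the additive group of all $\gamma\in\Z G$ which vanish in every non-trivial member of $\Irr_s$. We construct two elements of $J$. The weight of the first has a small $p$-part, and the weight of the second has a small part prime to $p$.

Let $\mathfrak u$ be the space of strictly upper triangular matrices, so that $U=I+\mathfrak u$ is a Sylow $p$-subgroup of $G$. Choose $a_1,\dots,a_{2kt}\in\mathfrak u$ independently and uniformly. For a $k\times t$ matrix $v$, the space $\mathfrak uv$ has fewer than $q^{kt}$ non-zero linear functionals. So the matrices $a_iv$ fail to span it with probability less than $q^{-kt}$. Hence we can fix the $a_i$ so that the $a_iv$ span $\mathfrak uv$ for all $q^{kt}$ choices of $v$. Define
\[
\alpha=\sum_{z\in\F_q^{2kt}}\Big[I+\sum_i z_ia_i\Big]\in\Z U,
\]
where brackets denote a group element inside the group ring. Its terms send each $v$ equally often to every point of $v+\mathfrak uv=Uv$. Thus $\alpha$ is a signed design for the action of $U$ on $k\times t$ matrices. Multiplying on the left by a sum of coset representatives gives an element of $J$ of weight $w_1=q^{2kt}|G:U|$. The $p$-part of $w_1$ is $q^{2kt}$.

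Next, divide $F(x)$ with remainder by the monic polynomial $F_0(x)=\prod_{j=0}^{k-t-1}(x-q^j)$, and let $F_1(x)\in\mathcal H[x]$ be the quotient. Suppose that $\lambda_1\ge k-t$. In Fact~\ref{fact:hecke}(ii), the first $k-t$ boxes of the first row contribute exactly $F_0$. By uniqueness of polynomial division, $F_1(x)$ acts on the $\Bor$-fixed vectors of $\pi_\lambda$ as the product over the other $t$ boxes. If $\lambda\ne(k)$ then one of these boxes is $(2,1)$, which contributes $x-q^{-1}$.

Put $h=F_1(q^{-1})\in\mathcal H$. We have shown that $h$ annihilates the $\Bor$-fixed vectors of every non-trivial $\pi\in\Irr_s$. Since $h=he_\Bor$, it follows that $\pi(h)=0$. In the trivial representation $h$ acts as
\[
\prod_{j=k-t}^{k-1}(q^{-1}-q^j)=\pm q^{-t}\prod_{j=k-t+1}^{k}(q^j-1).
\]
For large $m$ the element $q^m|\Bor|h$ has integer coefficients, so it lies in $J$. Its weight $w_2$ is non-zero, and the part of $|w_2|$ prime to $p$ is at most $(q-1)^{k-1}q^{kt}\le q^{2kt}$.

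An integer combination of the two elements has weight $\gcd(w_1,w_2)\le q^{4kt}\le s^{20}$. Corollary~\ref{cor:groups}(iii) completes the proof.
\end{proof}

\subsection{The other groups of Lie type}

Let $W$ be a non-degenerate symplectic, unitary or orthogonal space over $\F_q$ of Witt index $k\ge8$. Here $q$ is a square in the unitary case, and $q$ is odd if $W$ is orthogonal of odd dimension. Let $G$ be the quasisimple group $\mathrm{Sp}(W)$, $\mathrm{SU}(W)$ or $\Omega(W)$. Let $Z$ be a maximal totally singular subspace and let $P$ be its stabilizer.

The orbit $GZ$ is the vertex set of a dual polar graph or, for $\Omega^+_{2k}(q)$, of a half dual polar graph. These graphs are connected, and $G$ acts on them distance-transitively. So the permutation representation on $G/P$ is multiplicity free, and its irreducible constituents are the eigenspaces of the graph. By \cite[Section 9.4]{BCN}, their dimensions are
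\[
f_j=\genfrac{[}{]}{0pt}{}{k}{j}_q\cdot\frac{q^j+q^{k+e-j}}{1+q^{k+e-j}}\cdot\prod_{i=1}^j\frac{1+q^{k+e-i}}{1+q^{i-e}}\qquad(0\le j\le k),
\]
where $e\in\{0,\frac12,1,\frac32,2\}$ depends on the type of $W$. The case $e=0$ is that of $\Omega^+_{2k}(q)$. In that case only $j\le k/2$ occurs, and $f_{k/2}$ must be halved. For every $j$ which occurs, the second and third factors are at least $1$; for the third, reverse the order of the denominators. The Gaussian binomial coefficient is at least $q^{j(k-j)}$. Hence
\begin{equation}\label{eq:polar}
\text{the $j$th constituent has dimension at least }\tfrac12q^{j(k-j)}.
\end{equation}

\begin{lemma}\label{lem:classical}
For these groups, $\us(G,E)\le D^{O(1)}$.
\end{lemma}

\begin{proof}
Discarding the trivial summands, we may assume that $E\ne0$ and $E^G=0$. A Levi subgroup of $P$ contains a copy of $\SL(Z)$. It acts non-trivially on $E$ because $G$ is quasisimple. So \eqref{eq:level} gives $D\ge q^{k/5}$.

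Consider the map $P\to\GL(Z)\times\GL(Z^\perp/Z)$. Its kernel acts trivially on $Z$, $Z^\perp/Z$ and $W/Z^\perp$. The kernel is therefore an extension of one elementary abelian group by another. Since $\dim Z^\perp/Z\le2$, the image contains $\SL(Z)\times1$ with index at most $q^5$. By Lemmas~\ref{lem:reduce} and \ref{lem:SL}, there is a signed design $\gamma_P$ for $(P,E)$ of length $D^{O(1)}$. It remains to annihilate $E^P$.

Let $g_1Z,\dots,g_\kappa Z$ be the members of $GZ$ which meet $Z$ in codimension $1$ or $2$. There are $q^{O(k)}$ subspaces of codimension $2$ in $Z$, and each lies in $q^{O(1)}$ maximal totally singular subspaces. So $\kappa\le q^{O(k)}$. By connectivity, $P$ and the $g_i$ generate $G$. Put $a=g_1+\dots+g_\kappa\in\Z G$. Since $P$ permutes the cosets $g_iP$, the operator $\rho(a)$ preserves $E^P$. Let $\mu$ be its minimal polynomial there, with $\mu=1$ if $E^P=0$.

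In each irreducible complex constituent of $E$, the $P$-fixed space has dimension at most one, so $a$ acts on it as a scalar. Thus $\deg\mu$ is at most the number of constituents of $\C^{G/P}$ of dimension at most $D$. By \eqref{eq:polar}, their indices satisfy $q^{k\min(j,k-j)/2}\le2D$. Hence
\[
\deg\mu\le2+\frac{4\log(2D)}{k\log q}=O\left(\frac{\log D}{k\log q}\right).
\]
The roots of $\mu$ are algebraic integers of modulus at most $\kappa$. In particular $\mu\in\Z[x]$, and $\mu(a)$ has length at most $(2\kappa)^{\deg\mu}\le D^{O(1)}$.

Finally, $\mu(\kappa)\ne0$. Indeed, suppose that $v\in E^P$ and $\rho(a)v=\kappa v$. Strict convexity of an invariant Euclidean norm shows that every $g_i$ fixes $v$. So $v\in E^G=0$. Thus $\mu(a)\gamma_P$ annihilates $E$, has non-zero weight, and has length $D^{O(1)}$. Either it or its negative is the required signed design.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lie}]
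If $\rho$ is trivial take $T=\{1\}$. Otherwise $D\ge2$. A simple group of Lie type of rank $r$ over $\F_q$ has order $q^{O(r^2)}$, and by Landazuri and Seitz \cite{LS} its non-trivial representations have dimension at least $q^{cr}$. So for bounded rank we may take $T=G$. Every other simple group of Lie type is a central quotient of a group in Lemma~\ref{lem:SL} or Lemma~\ref{lem:classical}. Apply Lemma~\ref{lem:reduce}(i) and Corollary~\ref{cor:groups}(i).
\end{proof}

\subsection{Alternating groups}

For a partition $\lambda$ of $k$, let $S^\lambda$ be the Specht module and let $S_\lambda\le S_k$ be the Young subgroup. Young's rule says that $S^\mu$ has a non-zero $S_\lambda$-fixed vector if and only if $\mu$ dominates $\lambda$. We also use Murphy's basis theorem \cite{Murphy}; see \cite[Chapter 3]{Mathas}.

\begin{fact}\label{fact:murphy}
The ring $\Z S_k$ has a $\Z$-basis which consists, for each partition $\lambda$, of $(\dim S^\lambda)^2$ elements of the form $\sum_{\sigma\in S_\lambda}g\sigma g'$ with $g,g'\in S_k$.
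\end{fact}

\begin{lemma}\label{lem:colorings}
Let $1\le t\le k$ and $2\le b\le t+1$. Let $Y$ be the set of colorings $\{1,\dots,k\}\to\{1,\dots,b\}$ in which at most $t$ points have a color other than $1$. Then $\us(A_k,\Q^Y)\le(bk/t)^{O(t)}$.
\end{lemma}

\begin{proof}
We first apply Corollary~\ref{cor:groups}(iii) to $G=S_k$ and $E=\Q^Y$, with $\ell=\max(s,(b+1)^{t+1})$. Since $|Y|\le\binom ktb^t$, both $|Y|$ and $\ell$ are at most $(bk/t)^{O(t)}$. Let $\PP$ be the set of partitions $\lambda$ of $k$ with at most $b$ rows and $\lambda_1\ge k-t$.

\emph{Step 1: if $S^\lambda\in\Irr_\ell$ then $\lambda\in\PP$.} Fix a tableau of shape $\lambda\notin\PP$. If it has more than $b$ rows, take a single set $C_1$ of $b+1$ entries of its first column. Otherwise $k-\lambda_1\ge t+1$, and we take non-empty subsets $C_i$ of distinct columns with $\sum_i(|C_i|-1)=t+1$. In both cases $K=\prod_i\Sym(C_i)$ has order at most $(b+1)^{t+1}$. Every coloring in $Y$ repeats a color on some $C_i$, so it is fixed by a transposition in $K$. Hence $\sum_{\sigma\in K}\sign(\sigma)\sigma$ is a relation of length at most $\ell$. It multiplies the polytabloid of our tableau by $|K|$, so it does not vanish on $S^\lambda$.

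\emph{Step 2: construction of $\gamma$.} Let $J\subset\Q S_k$ be the sum of the minimal two-sided ideals indexed by $\PP$. The set $\PP$ is closed upwards in the dominance order. So by Young's rule, the basis elements in Fact~\ref{fact:murphy} with $\lambda\in\PP$ lie in $J$. Counting dimensions shows that they span $J$. Let $w$ be the least common multiple of the indices $|S_k:S_\lambda|$, $\lambda\in\PP$. The inner products of an integer vector with the members of a $\Z$-basis can be arbitrary integers. Hence some $\gamma\in\Z S_k$ has inner product $w/|S_k:S_\lambda|$ with each basis element of each type $\lambda\in\PP$. Then $\gamma-we_{S_k}$ is orthogonal to $J$, so it vanishes on every $S^\lambda$ with $\lambda\in\PP$. Thus $\gamma$ has weight $w$ and vanishes in all non-trivial members of $\Irr_\ell$.

\emph{Step 3: the size of $w$.} Let $\lambda\in\PP$ and $j=k-\lambda_1$. Since $\binom kj$ divides $\binom kt\binom tj$, the index $|S_k:S_\lambda|$ divides
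\[
\binom kt\cdot\frac{t!}{(t-j)!\,\lambda_2!\cdots\lambda_b!}.
\]
By Legendre's formula, the exponent of a prime $p$ in the second factor is at most the sum of $\min(b,t/m)$ over the powers $m$ of $p$ with $1<m\le t$. This bound does not depend on $\lambda$. With $\Lambda$ the von Mangoldt function, the estimates of Chebyshev and Mertens give
\[
\log w\le\log\binom kt+\sum_{m\le t}\Lambda(m)\min(b,t/m)\le t\log(k/t)+t\log b+O(t).
\]
Therefore $(S_k,\Q^Y)$ has a design $T$ of size $(bk/t)^{O(t)}$.

\emph{Step 4: passing to $A_k$.} If $b\ge k$ then $k!\le b^t$ and there is nothing to prove. Otherwise let $\alpha_+$ and $\alpha_-$ be the sums of the even and of the odd elements of $S_{b+1}\le S_k$. They have the same weight and, as in Step 1, the same action on $\Q^Y$. Let $\tau_+$ and $\tau_-$ be the sums of the even and of the odd elements of $T$. Then $\tau_+\alpha_++\tau_-\alpha_-$ lies in $\Z A_k$ and acts as $(\tau_++\tau_-)\alpha_+$. So it maps $\Q^Y$ into the fixed space. It is a signed design of length at most $|T|(b+1)!$, which is $(bk/t)^{O(t)}$.
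\end{proof}

\begin{cor}\label{cor:simple}
Let $S$ be a non-abelian finite simple group and let $d(S)$ be the least dimension of a non-trivial complex representation of $S$. Then $u(S,E)\le D^{O(\log d(S))}$.
\end{cor}

\begin{proof}
We have $d(S)\ge2$, and finitely many groups can be absorbed in the constant. By the classification and Theorem~\ref{thm:lie}, we may assume that $S=A_k$ with $k\ge7$. Then $d(S)=k-1$. Each irreducible constituent of $E$ occurs in some $S^\lambda$ with $\dim S^\lambda\le2D$, where the first row of $\lambda$ is at least as long as its first column.

Let $h$ be the maximum of $i+j-1$ over the boxes $(i,j)$ of $\lambda$. Filling the $h$ antidiagonals one after another, each in an arbitrary order, produces standard tableaux. So $\dim S^\lambda\ge2^{k-h}$. If the maximum is attained in the first row or column then $h\le\lambda_1$. Otherwise it is attained with $i,j\ge2$ and $ij\le k$, and then $h\le k/2+1$. In both cases $k-\lambda_1\le2\log_2(2D)+2$.

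Take $t=\min(k,\lceil2\log_2(2D)\rceil+2)$ and $b=t+1$ in Lemma~\ref{lem:colorings}. All these $S^\lambda$ occur in $\Q^Y$, so $\us(S,E)\le k^{O(\log D)}$. Now apply Corollary~\ref{cor:groups}(i).
\end{proof}

\subsection{Primitive groups}

\begin{proof}[Proof of Theorem~\ref{thm:primitive}]
We may assume that $|X|\ge2$ and that $G$ acts faithfully. Its socle $M$ is transitive, so it suffices to find a small uniform subset of $M$. By the O'Nan--Scott theorem \cite{LPS}, one of the following holds.
\begin{enumerate}[(a)]
\item $|M|\le|X|^2$. This covers the affine, diagonal, compound diagonal and twisted wreath types.
\item $M=S^j$ acts coordinatewise on $X=\Delta^j$, where $j\ge1$ and $S$ is the socle of an almost simple primitive group $G_0$ on $\Delta$.
\end{enumerate}
In case (a) take $T=M$. In case (b), if $T\subset S$ is uniform on $\Delta$ then $T^j$ is uniform on $X$. So we must show that $u(S,\Delta)\le|\Delta|^{O(1)}$. By the classification and Theorem~\ref{thm:lie}, we may assume that $S=A_k$ with $k\ge7$. Then $G_0$ is $A_k$ or $S_k$. By Corollary~\ref{cor:groups}(i) it suffices to bound $\us(S,\Q^\Delta)$.

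A point stabilizer $H$ is a maximal subgroup of $G_0$ not containing $A_k$. We distinguish three cases according to its action on $\{1,\dots,k\}$.

If $H$ is primitive, Bochert's bound \cite[Theorem 3.3B]{DM} gives $|S_k:H|\ge\lfloor(k+1)/2\rfloor!$. Hence $|S|\le|\Delta|^{O(1)}$.

If $H$ is intransitive then $\Delta$ is the set of $t$-subsets for some $1\le t\le k/2$. So $|\Delta|\ge(k/t)^t\ge(2k/t)^{t/2}$, and we apply Lemma~\ref{lem:colorings} with $b=2$.

If $H$ is transitive and imprimitive then $\Delta$ is the set of partitions into $b$ blocks of size $a$, where $ab=k$ and $a,b\ge2$. Counting only the partitions of an $a\times b$ array in which every block meets every row gives $|\Delta|\ge(b!)^{a-1}\ge b^{k/4}$. Lemma~\ref{lem:colorings} with $t=k$ gives a signed design of length $b^{O(k)}$ for $\Q^Y$. It is also a signed design for $\Q^\Delta$, because $\Delta$ is a quotient of an orbit in $Y$.
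\end{proof}

\subsection{Transitive groups}

\begin{claim}\label{cl:minimal}
Let $G\le\Sym(X)$ be transitive of degree $n\ge2$, and let $M$ be a minimal normal subgroup, with orbits of size $m$. Then $\us(M,\Q^X)\le n^{C\log m}$.
\end{claim}

\begin{proof}
Note that $m\ge2$. If $M$ is elementary abelian use Lemma~\ref{lem:reduce}(iv). Otherwise $M=S^j$ with $S$ non-abelian simple. Since $|S|^j$ divides $n!$, we have $j\le n$. The $j$ factors give $j$ actions of $S$ on $X$. Apply Corollary~\ref{cor:simple} to the sum of these permutation representations, which has dimension at most $n^2$. We obtain one set $T\subset S$ which is a design for all of them, with $2\le|T|\le n^{O(\log d(S))}$.

An irreducible constituent $\pi_1\otimes\dots\otimes\pi_j$ of the action of $M$ on $\C^X$ has dimension at most $m$. So at most $t=\min(j,\lfloor\log m/\log d(S)\rfloor)$ of its factors are non-trivial. In particular $t\ge1$. By \cite[Theorem 1.1]{KLP} there is an orthogonal array $A\subset T^j$ of strength $t$, that is, a subset whose projection to any $t$ coordinates is equidistributed on $T^t$, with
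\[
|A|\le(C|T|j/t)^{Ct}\le n^{O(\log m)}.
\]
The average of $\pi_1\otimes\dots\otimes\pi_j$ over $A$ is the tensor product of the averages of the $\pi_i$ over $T$. This vanishes unless every $\pi_i$ is trivial. Hence $A$ is a design for $(M,\Q^X)$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:transitive}]
By Corollary~\ref{cor:groups}(i) it suffices to show that $\us(G,\Q^X)\le n^{C\log n}$ for $n=|X|$, with the constant of Claim~\ref{cl:minimal}. We use induction on $n$, the case $n=1$ being trivial. By Lemma~\ref{lem:reduce}(i) we may assume that the action is faithful. Let $M$ and $m$ be as in the claim. The space $(\Q^X)^M$ is the permutation representation of $G/M$ on the $n/m$ orbits of $M$, and this action is transitive. By Lemma~\ref{lem:reduce}(iii),
\[
\us(G,\Q^X)\le n^{C\log m}\,(n/m)^{C\log(n/m)}\le n^{C\log n}.\qedhere
\]
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

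\subsection{Fourier analysis}

Assume the hypotheses of Theorem~\ref{thm:main}. Replacing $\gamma$ by a multiple, we may assume that $w(\gamma)=N$. Let $R\subset\Z^B$ be the subgroup generated by the relations of length at most $\ell$. Put $p=N/|B|\le1/2$, and let $T$ contain each element of $B$ independently with probability $p$. If $1_T-\gamma\in R$ then $\ip{1_T,f}=\ip{\gamma,f}$ for all $f\in V$, so $T$ is a design of size $N$. We show that this event has positive probability.

The dual group of $\Z^B/R$ is the compact group
\[
\Theta=\{\theta\in(\R/\Z)^B:\ip{\beta,\theta}=0\text{ for all }\beta\in R\}.
\]
Let $\nu$ be its Haar probability measure and write $e(x)=e^{2\pi ix}$. By orthogonality of characters,
\begin{equation}\label{eq:inversion}
\Pr[1_T-\gamma\in R]=\int_\Theta\Psi\,d\nu,\qquad \Psi(\theta):=e(-\ip{\gamma,\theta})\prod_{b\in B}\big(1-p+pe(\theta_b)\big).
\end{equation}
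Let $\|x\|$ be the distance from $x$ to the nearest integer, and put $|\theta|=\max_b\|\theta_b\|$. Our first lemma is the usual pigeonhole bound for the measure of a Bohr set.

\begin{lemma}\label{lem:measure}
For $0<\delta\le1$ we have $\nu\{\theta:|\theta|\le\delta\}\ge(\delta/(2s))^s$.
\end{lemma}

\begin{proof}
Let $S$ be a maximal dissociated set. By \eqref{eq:span} and $\ell\ge s$, every $\theta\in\Theta$ satisfies $|\theta|\le s\max_{b\in S}\|\theta_b\|$. Divide $(\R/\Z)^S$ into at most $(2s/\delta)^s$ boxes of side at most $\delta/s$. The preimage in $\Theta$ of some box has measure at least $(\delta/(2s))^s$. Subtracting one of its points translates this preimage into $\{\theta:|\theta|\le\delta\}$.
\end{proof}

\subsection{Local correction}

The next lemma is a variant of the local correction argument in \cite[Section 4.3]{KLP}.

\begin{lemma}\label{lem:spread}
Every $\theta\in\Theta$ satisfies $\Ex_{b\in B}\|\theta_b\|^2\ge|\theta|^2/s^3$.
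\end{lemma}

\begin{proof}
For each $(b_1,\dots,b_s)\in B^s$ there is a non-zero $\eps\in\{-1,0,1\}^s$ with $\sum_j\eps_j1_{\{b_j\}}\in R$. This is clear if two entries coincide, and otherwise it follows from the definition of $s$. Let $\Gamma$ be a transitive group of symmetries of $V$. Since $\Gamma$ preserves $R$, we can choose $\eps$ to depend only on the $\Gamma$-orbit of the tuple.

Now let the tuple be uniformly random, and fix $i$ with $\Pr[\eps_i\ne0]\ge1/s$. The event $\eps_i\ne0$ is $\Gamma$-invariant, so by transitivity it is independent of $b_i$. Condition on $b_i$ being a fixed point $b$ with $\|\theta_b\|=|\theta|$. The other entries remain uniform. Whenever $\eps_i\ne0$ we have
\[
|\theta|^2\le\Big(\sum_{j\ne i}\|\theta_{b_j}\|\Big)^2\le s\sum_{j\ne i}\|\theta_{b_j}\|^2.
\]
Taking expectations gives $|\theta|^2/s\le s^2\Ex_{b\in B}\|\theta_b\|^2$.
\end{proof}

\subsection{Estimating the integrand}

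Put $\eta=c_0N^{-1/3}$, where $c_0\le1/8$ is a sufficiently small positive universal constant. Since $N\ge\ell^3$, we have $\eta\ell<1$.

\begin{lemma}[Near zero]\label{lem:near}
If $|\theta|\le\eta$ then $\operatorname{Re}\Psi(\theta)\ge\frac12\exp(-2\pi^2N|\theta|^2)$.
\end{lemma}

\begin{proof}
Lift $\theta$ to $r\in[-\eta,\eta]^B$. If $\beta$ is a relation of length at most $\ell$, then $\ip{\beta,r}$ is an integer of absolute value less than $1$, so it is zero. Thus $r$ lies in the real span of $V_\ell$. As $\gamma$ is a signed design for $V_\ell$ of weight $N$, we get $\ip{\gamma,r}=p\sum_br_b$.

For $|x|\le1/8$, Taylor expansion gives
\[
\log(1-p+pe(x))=2\pi ipx-2\pi^2p(1-p)x^2+O(p|x|^3).
\]
The linear terms cancel the factor $e(-\ip{\gamma,\theta})$. Hence
\[
\Psi(\theta)=\exp\Big(-2\pi^2p(1-p)\sum_br_b^2+z\Big),\qquad |z|=O(N\eta^3)=O(c_0^3).
\]
For small $c_0$ we have $\operatorname{Re}e^z\ge1/2$. Also $p\sum_br_b^2\le N|\theta|^2$, and the lemma follows.
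\end{proof}

\begin{lemma}[Far from zero]\label{lem:far}
If $|\theta|>\eta$ then $|\Psi(\theta)|\le\exp(-c_0^2N^{1/3}/s^3)$.
\end{lemma}

\begin{proof}
Since $p\le1/2$ and $|\sin\pi x|\ge2\|x\|$,
\[
|1-p+pe(x)|^2=1-4p(1-p)\sin^2\pi x\le\exp(-8p\|x\|^2).
\]
Multiplying over $b$ and applying Lemma~\ref{lem:spread} gives $|\Psi(\theta)|\le\exp(-4N|\theta|^2/s^3)$.
\end{proof}

\subsection{Conclusion of the proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take the constant $C$ large enough that $N^{-1/2}\le\eta$. By Lemma~\ref{lem:near}, $\operatorname{Re}\Psi$ is positive when $|\theta|\le\eta$, and it is at least $\frac12e^{-2\pi^2}$ when $|\theta|\le N^{-1/2}$. Combining \eqref{eq:inversion} with Lemmas~\ref{lem:measure} and \ref{lem:far}, we obtain
\[
\Pr[1_T-\gamma\in R]\ge\tfrac12e^{-2\pi^2}(2s\sqrt N)^{-s}-\exp(-c_0^2N^{1/3}/s^3).
\]
Since $s\le N^{1/13}$, the first term is at least $\exp(-O(s\log N))$ and the second is at most $\exp(-c_0^2sN^{1/39})$. The difference is positive once $N$ exceeds a universal constant, which we ensure by the choice of $C$.
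\end{proof}

\section{Summary and open problems}\label{sec:summary}

For bounded symmetric spaces, the existence of a small design is equivalent to the existence of a short integer solution of the design equations. For transitive actions this gives uniform sets of quasipolynomial size, and divisibility shows that polynomial size is not always possible. We close with three questions.

First, the two bounds for $\log u(n)$ in Theorem~\ref{thm:transitive} differ by a factor of $(\log\log n)^{2+o(1)}$. Which is closer to the truth? In our examples each prime contributes only polynomially to the lower bound. We do not know whether a single prime can contribute more.

Second, the groups in Section~\ref{sec:lower} have a large alternating composition factor. Does the conjecture of Kuperberg, Lovett and Peled hold for solvable transitive groups?

Third, the proof of Theorem~\ref{thm:main} gives only an exponentially small probability of success. Given generators of a transitive group of degree $n$, can a uniform subset be found in time $n^{O(\log n)}$?

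\end{document}
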